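\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\id}{\mathsf{id}}

\begin{document}

\title{The Fundamental Theorem about Arveson Systems\\
by Inverting One Isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every Arveson system is the product system of an $E_0$--semigroup. We obtain this
theorem directly from the space of square integrable sections. Left multiplication by
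a unit vector is an isometry of that space, and it commutes with all right
multiplications. Once this isometry is extended to a unitary, the right
multiplications act nondegenerately. The resulting $E_0$--semigroup is continuous
because translations in $L^2$ are continuous.
\end{abstract}

\section{Introduction}

Fix an infinite-dimensional separable Hilbert space $H_0$. An \hl{Arveson system}
\cite{Arv89} is the Borel space $E^\otimes=(0,\infty)\times H_0$, with fibres
$E_t=\{t\}\times H_0$, together with an associative Borel multiplication such that
$x\otimes y\mapsto xy$ defines a unitary $E_s\otimes E_t\to E_{s+t}$ for all $s,t>0$.
Reversing the multiplication gives the \hl{opposite} Arveson system. An
\hl{isomorphism} is a multiplicative Borel isomorphism that is unitary from each fibre
to the fibre with the same index. We view sections as $H_0$--valued functions. We also
fix an orthonormal basis $(b^i)_{i\in\N}$ of $H_0$ and put $b^i_t:=(t,b^i)$. Inner
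products are linear in the second variable.

An \hl{$E_0$--semigroup} is a semigroup $\vt=(\vt_t)_{t\ge0}$ of normal unital
$*$--endomorphisms of $\sB(K)$, where $K$ is infinite-dimensional and separable,
$\vt_0=\id$, and $\vt_t$ is not onto for $t>0$. It is \hl{strongly continuous} if all
functions $t\mapsto\vt_t(a)k$ are norm continuous. A strongly continuous
$E_0$--semigroup has an associated Arveson system \cite{Arv89} and an associated Bhat
system \cite{Bha96}, each the opposite of the other. The appendix recalls both.

Following Skeide \cite{Ske06a}, by a \hl{left dilation} of $E^\otimes$ we mean a
Hilbert space $K\ne\{0\}$ with unitaries $v_t\colon K\otimes E_t\to K$ $(t>0)$ such
that the products $kx:=v_t(k\otimes x)$ satisfy $(kx)y=k(xy)$. The fundamental theorem
(Theorem \ref{main} below) says that every Arveson system comes from a strongly
continuous $E_0$--semigroup. To prove it, one has to find a left dilation on a separable
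space for which $t\mapsto v_t(a\otimes\id)v_t^*$ is continuous.

The theorem is due to Arveson \cite{Arv90}, whose proof relies on
\cite{Arv90a,Arv89a}. Liebscher \cite{Lie09} gave a second proof. The simplest proofs
we know are the following three, all of which use sections over an interval of length
one.
\begin{itemize}
\item Skeide \cite{Ske06a} tensors a dilation of the discrete system $(E_n)_{n\in\N}$
with $\int_0^1E_r\,dr$ and translates modulo $1$. Associativity then takes a long
computation. Continuity is obtained from a second dilation and the automatic continuity
of measurable unitary groups.
\item Arveson \cite{Arv06} fixes a unit vector $e\in E_1$ and takes the sections that
eventually satisfy $f(r+1)=f(r)e$, modulo those that eventually vanish. He shows that
integrating over any sufficiently distant interval of length one gives the same inner
product, and he computes adjoints to prove nondegeneracy. The passage to a continuous
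semigroup is quoted from \cite[Proposition 2.4.9]{Arv03}.
\item Skeide \cite{Ske06b} identifies both spaces with an inductive limit of the spaces
$\int_m^{m+1}E_r\,dr$, so that each construction supplies what is laborious in the
other. For continuity he refers to the previous two papers.
\end{itemize}
The extensions to Hilbert modules \cite{Ske07}, to cones \cite{MuSu18} and to more
general semigroups \cite{Sun24} build on these constructions.

The point of this note is that the interval is unnecessary. We take the inductive limit
of the \emph{whole} space $\int_0^\infty E_r\,dr$. No section is cut, reduced modulo
$1$ or continued periodically, so there is nothing to check about such operations.
Isometry, associativity and continuity are inherited from $\int_0^\infty E_r\,dr$, and
surjectivity is an observation about supports. The proof, including continuity, is
Section \ref{algSEC} and Section \ref{contSEC}. It quotes no result about product
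systems and no automatic continuity theorem.

\begin{rem}
The ingredients have earlier sources. The space $\int_0^\infty E_r\,dr$ with its left
and right multiplications is Arveson's regular representation, and it is basic to his
original proof (see \cite{Arv90a,Arv90,Arv03}). Inductive limits along multiplication
by a unit vector occur in \cite{Arv89,BhSk00,Ske06a}. The one in \cite{Ske06b} is the
closest to ours; see Remark \ref{comprem}. That an operator commuting with an isometry
extends to the minimal unitary extension is classical \cite{Ito58,Dou69}. Proving
continuity by moving a bracket in a tensor product of two spaces is the method of
\cite[Section 4]{Ske06a}. What we have not found in the literature is the use of this
unitary extension to prove the theorem, and the description \eqref{shift} of the moving
bracket as a translation.
\end{rem}

\section{The idea}

Put $F:=\int_0^\infty E_r\,dr$. Right multiplication gives isometries
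$F\otimes E_t\to F$ that iterate associatively. They fail to be a left dilation only
because the range misses the sections supported in $(0,t]$.

Now let $V$ be \emph{left} multiplication by a unit vector in $E_1$. It commutes with
the right multiplications, and it moves supports one step to the right. So the right
multiplications extend to the inductive limit $K$ of
\begin{equation}\label{idea}
F\xrightarrow{~V~}F\xrightarrow{~V~}F\xrightarrow{~V~}\cdots,
\end{equation}
which is the space of the minimal unitary extension of $V$. In $K$ a section $f$ is
identified with $Vf,V^2f,\ldots$ in the later copies of $F$. After $t$ or more steps it
vanishes on $(0,t]$, so it lies in the range. Thus $K$ carries a left dilation.

For continuity, think of $f(r)g(s-r)\in E_s$ as a vector of length $s$ with a mark at
the point $r$. Passing from $fx\otimes g$ to $f\otimes xg$, where $x\in E_t$, moves the
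mark by $t$ and does not change the vector. This is a translation in the variable $r$,
and so it depends continuously on $t$.

\section{Associativity and surjectivity}\label{algSEC}

Let $E^\otimes$ be an Arveson system, and let $F=L^2((0,\infty),H_0)$ be the Hilbert
space of square integrable Borel sections $r\mapsto f(r)\in E_r$. We put $f(r)=0$ for
$r\le0$, and we read every product containing such a factor as $0$. For $f\in F$ and
$x\in E_t$ define
\[
(fx)(r):=f(r-t)\,x,\qquad (xf)(r):=x\,f(r-t).
\]
These sections are Borel because the multiplication is Borel. For $f,f'\in F$,
$x,x'\in E_t$ and $y\in E_s$, translation invariance of Lebesgue measure and
associativity in $E^\otimes$ give
\begin{gather}
\AB{fx,f'x'}=\AB{f,f'}\AB{x,x'}=\AB{xf,x'f'},\label{ip}\\
(fx)y=f(xy),\qquad (yf)x=y(fx).\label{ass}
\end{gather}
For $t\ge0$ let $F_t\subset F$ be the closed subspace of sections that vanish almost
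everywhere on $(0,t]$.

\begin{lem}\label{range}
For $t>0$ the products $fx$ $(f\in F,\ x\in E_t)$ form a total subset of $F_t$.
\end{lem}

\begin{proof}
They lie in $F_t$. Suppose $h\in F_t$ is orthogonal to all of them. Taking
$f(r)=1_B(r)b^i_r$ and $x=b^j_t$, we get $\int_B\AB{h(r+t),b^i_rb^j_t}\,dr=0$ for every
bounded Borel set $B\subset(0,\infty)$. So, for almost every $r>0$, the vector $h(r+t)$
is orthogonal to the countable orthonormal basis $(b^i_rb^j_t)_{i,j}$ of $E_{r+t}$.
Hence $h=0$.
\end{proof}

Choose a unit vector $e\in E_1$ and put $Vf:=ef$. By \eqref{ip}, $V$ is an isometry.
Let $K$ be the inductive limit of \eqref{idea}. That is, $K$ is a Hilbert space with
isometries $j_n\colon F\to K$ $(n\ge0)$ such that $j_{n+1}V=j_n$ and the increasing
union $D:=\bigcup_nj_nF$ is dense. Like $F$, the space $K$ is separable and
infinite-dimensional. Since $j_nf=j_{n+m}V^mf$ and $V^mF\subset F_m$, we have
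\begin{equation}\label{far}
D=\bigcup_{n\ge0}j_nF_t\quad\text{(an increasing union), for every }t\ge0.
\end{equation}

\begin{prop}\label{ldprop}
The formula $(j_nf)x:=j_n(fx)$ defines a left dilation of $E^\otimes$ on $K$.
\end{prop}

\begin{proof}
By \eqref{ass} we have $(Vf)x=V(fx)$, so the formula is consistent with
$j_{n+1}V=j_n$ and defines a bilinear map $D\times E_t\to D$. By \eqref{ip} it extends
to an isometry $v_t\colon K\otimes E_t\to K$, and by \eqref{ass} these isometries
iterate associatively. The range of $v_t$ is closed. It contains every $j_nF_t$ by
Lemma \ref{range}, hence it contains $D$ by \eqref{far}. So $v_t$ is unitary.
\end{proof}

Put $\vt_0:=\id$ and $\vt_t(a):=v_t(a\otimes\id)v_t^*$ for $t>0$, so that
\begin{equation}\label{theta}
\vt_t(a)(kx)=(ak)x\qquad(a\in\sB(K),\ k\in K,\ x\in E_t).
\end{equation}
For $t>0$ this is a normal unital $*$--endomorphism, and it is not onto because
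$\dim E_t>1$. Both $\vt_t(\vt_s(a))$ and $\vt_{s+t}(a)$ send $kxy$ to $(ak)xy$ for
$x\in E_s$ and $y\in E_t$, and the vectors $kxy$ are total. So $\vt$ is an
$E_0$--semigroup.

\begin{rem}\label{comprem}
The following comparison is not used in the proof. Let $W_m=\int_m^{m+1}E_r\,dr$. Then
$K$ is the orthogonal sum, over $d\in\Z$, of the closures of
$\bigcup_{n\ge|d|}j_nW_{n+d}$. Up to the order of the factors, each summand is a copy
of the space in \cite{Ske06a,Arv06,Ske06b}. Those proofs use a single copy, and
whatever a translation pushes out of it has to be brought back. Here it just passes to
another summand.
\end{rem}

\section{Continuity}\label{contSEC}

For $f,g\in F$ consider the Borel function
\[
M(f\otimes g)(r,s):=f(r)\,g(s-r),
\]
which lies in $E_s\cong H_0$ for $0<r<s$ and is $0$ elsewhere on $\R^2$. By Fubini's
theorem, $\AB{M(f\otimes g),M(f'\otimes g')}=\AB{f,f'}\AB{g,g'}$. So $M$ extends to an
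isometry $F\otimes F\to L^2(\R^2,H_0)$. On the latter space let
$(\tau_th)(r,s):=h(r+t,s)$ be the strongly continuous group of translations in the
first variable. For $x\in E_t$ we have
\begin{equation}\label{shift}
\tau_tM(fx\otimes g)=M(f\otimes xg),
\end{equation}
because the value of either side at $(r,s)$ is $f(r)\,x\,g(s-r-t)$.

\begin{prop}\label{contprop}
The $E_0$--semigroup $\vt$ is strongly continuous.
\end{prop}

\begin{proof}
Fix a unit vector $g\in F$, and for $t\ge0$ define a contraction
$C_t\colon F\to F\otimes F$ by
\[
C_tf:=M^*\tau_tM(f\otimes g).
\]
Then $t\mapsto C_tf$ is norm continuous, and \eqref{shift} gives $C_t(hx)=h\otimes xg$
for $h\in F$ and $x\in E_t$. We claim that, for $a\in\sB(K)$ and $n\ge0$,
\begin{equation}\label{coeff}
\AB{j_nf,\vt_t(a)j_nf'}=\AB{C_tf,(j_n^*aj_n\otimes\id)C_tf'}
\qquad(f,f'\in F_t).
\end{equation}
For $t=0$ this is clear, since $C_0f=f\otimes g$. For $t>0$ both sides are bounded
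sesquilinear forms, so by Lemma \ref{range} it suffices to take $f=hx$ and $f'=h'x'$
with $x,x'\in E_t$. Then, by \eqref{theta} and \eqref{ip}, both sides equal
$\AB{j_nh,aj_nh'}\AB{x,x'}$.

Now let $k,k'\in D$ and $T>0$. By \eqref{far} we may write $k=j_nf$ and $k'=j_nf'$ with
$f,f'\in F_T$. Then \eqref{coeff} holds for all $t\in[0,T]$, so
$t\mapsto\AB{k,\vt_t(a)k'}$ is continuous on $[0,T]$. Since $T$ is arbitrary, $D$ is
dense and $\|\vt_t(a)\|\le\|a\|$, the function $t\mapsto\vt_t(a)k$ is weakly continuous
on $[0,\infty)$ for all $k\in K$ and $a\in\sB(K)$. Its squared norm
$\AB{k,\vt_t(a^*a)k}$ is therefore continuous too, and so the function is norm
continuous.
\end{proof}

\begin{thm}\label{main}
Let $E^\otimes$ be an Arveson system. Then $E^\otimes$ is isomorphic to the Bhat system
of a strongly continuous $E_0$--semigroup. It is also isomorphic to the Arveson system
associated with a strongly continuous $E_0$--semigroup.
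\end{thm}

\begin{proof}
Propositions \ref{ldprop} and \ref{contprop} provide a strongly continuous
$E_0$--semigroup $\vt$ satisfying \eqref{theta}. Its Bhat system is $E^\otimes$, and its
Arveson system is the opposite of $E^\otimes$. (This identification is standard; we
verify it in Proposition \ref{idprop}.) For the second assertion, start from the
opposite of $E^\otimes$.
\end{proof}

\appendix
\section*{Appendix}
\stepcounter{section}

Fix a unit vector $\xi\in K$, and write $k\xi^*$ for the operator
$k'\mapsto k\AB{\xi,k'}$. The \hl{Bhat system} of $\vt$ has the fibres
$E^B_t=\vt_t(\xi\xi^*)K$. The product of $p\in E^B_s$ and $q\in E^B_t$ is
$\vt_t(p\xi^*)q$, and the Borel structure comes from $(0,\infty)\times K$. The
\hl{Arveson system} of $\vt$ has the fibres
\[
E^A_t=\{S\in\sB(K)\colon\vt_t(a)S=Sa\text{ for all }a\in\sB(K)\},
\]
with $\AB{S,S'}\id=S^*S'$ and with composition as product. Its Borel structure is
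generated by $t$ and the matrix coefficients of $S$.

\begin{prop}\label{idprop}
Let $K$ and $\vt$ be as in Section \ref{algSEC}, and put $R_xk:=kx$. Then
$x\mapsto\xi x$ is an isomorphism from $E^\otimes$ onto the Bhat system of $\vt$, and
$x\mapsto R_x$ is an isomorphism from the opposite of $E^\otimes$ onto the Arveson
system of $\vt$.
\end{prop}

\begin{proof}
We have $E^B_t=v_t(\xi\otimes E_t)$, so $x\mapsto\xi x$ is a unitary $E_t\to E^B_t$. It
is multiplicative, because \eqref{theta} gives
$\vt_t((\xi x)\xi^*)(\xi y)=(\xi x)y=\xi(xy)$ for $x\in E_s$ and $y\in E_t$.

For $x,x'\in E_t$ we have $R_x\in E^A_t$ by \eqref{theta}, and
$R_x^*R_{x'}=\AB{x,x'}\id$. Associativity gives $R_xR_y=R_{yx}$. If $S\in E^A_t$, then
$S\xi=\vt_t(\xi\xi^*)S\xi$, so $S\xi=\xi x$ for some $x\in E_t$. Therefore
$Sk=\vt_t(k\xi^*)S\xi=kx$ for all $k\in K$, that is, $S=R_x$.

It remains to compare the Borel structures. By Fubini's theorem,
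\[
\AB{j_nf',(j_nf)x}=\int_0^\infty\AB{f'(r+t),f(r)x}\,dr\qquad(x\in E_t)
\]
is a Borel function on $E^\otimes$. Taking pointwise limits, so is
$x\mapsto\AB{k',kx}$ for all $k,k'\in K$. As $K$ is separable, both maps in the
statement are Borel. So are their inverses, since $\xi x=R_x\xi$ and
$x=\sum_ib^i_t\AB{\xi b^i_t,\xi x}$ for $x\in E_t$.
\end{proof}

\end{document}
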